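\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{im}

\numberwithin{equation}{section}

\newtheoremstyle{colon}{\medskipamount}{\medskipamount}%
  {\normalfont}{}{\bfseries}{:}{.5em}{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pf}{\par\noindent{\bf Proof:}\ }%
  {\hfill$\blacksquare$\par\medskip}

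\begin{document}

\begin{center}
{\LARGE\bf A direct proof of the embedding theorem\\[3mm]
for LCK manifolds with potential}\\[5mm]
December 2026\footnote{{\bf Keywords:} locally conformally K\"ahler
manifold, K\"ahler potential, Hopf manifold, Gauduchon metric,
$L^2$-estimate.

{\bf 2020 Mathematics Subject Classification:} 53C55, 32Q40, 32W05.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\hspace{0.11\linewidth}
\begin{minipage}[t]{0.72\linewidth}
{\bf Abstract}\\
Ornea and Verbitsky proved that a compact locally conformally K\"ahler
(LCK) manifold with potential, of dimension at least 3, embeds into a
linear Hopf manifold. The known proofs start from the filling theorem of
Rossi and Andreotti--Siu. We give a short proof which uses textbook
results only, and needs no filling theorem, no theory of Stein spaces and
no normal forms. Holomorphic functions on the K\"ahler covering are
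obtained by orthogonal projection to the kernel of a weighted scalar
Laplacian. The same argument proves the theorem for complex surfaces,
without using their classification.
\end{minipage}
}

\tableofcontents


\section{Introduction}

\subsection{Motivation}

The counterpart of the Kodaira embedding theorem in locally conformally
K\"ahler geometry is due to Ornea and Verbitsky
(\cite[Theorem 3.4]{ov1}). It realizes every compact LCK manifold $M$ with
potential, $\dim_\C M\geq 3$, as a submanifold of a linear Hopf manifold.
To prove it, one has to produce holomorphic functions on a K\"ahler
$\Z$-covering $X$ of $M$, and then to select finitely many of them on which
the monodromy acts linearly.

The first task is the hard one. In \cite{ov1} it is handled by the theorem
of Rossi and Andreotti--Siu (\cite{rossi}, \cite{as}), which fills an
arbitrary strongly pseudoconcave end of dimension at least 3 by a Stein
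space. For the second task, \cite{ov1} uses the Poincar\'e--Dulac theorem.
This was later replaced by a simpler argument with compact operators
(\cite{ov2}, \cite[Chapter 13]{ov3}), but the filling theorem, with the
theory behind it, has remained in all the proofs we know of (see also the
introduction to \cite{ov5}). The filling theorem is false in dimension 2.
For surfaces, the embedding was deduced in \cite{ov2} from their
classification and the global spherical shell conjecture, a proof of which
was announced recently (\cite{op}, \cite{li}).

The aim of this paper is to construct the functions directly. Since the
metric of $X$ is self-similar, the Bochner--Kodaira inequality gives an
estimate $\|\db u\|\leq C\|\Box u\|$ for test functions $u$, where $\Box$ is
a weighted Laplacian. Hence an almost holomorphic function is close to an
$L^2$ solution of $\Box f=0$. Such a solution would be holomorphic if $X$
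were complete. It is not, but a Gauduchon metric on $M$ provides a Green
function with a pole at the incomplete end, and comparison with this
function shows that the end can be ignored.

This is done in Section \ref{sec_functions}. In Section \ref{sec_linear}
we linearize the monodromy and obtain the embedding theorem in all
dimensions $n\geq 2$ (Theorem \ref{main}). The Stein filling of $X$ comes
out as a consequence. The sources of the individual steps are listed at the
end of the paper.

\subsection{Basic definitions and classical results}

Throughout, $M$ is a compact connected complex manifold of dimension
$n\geq 2$.

\begin{definition}[\cite{ov1}]\label{def_pot}
$M$ is {\bf LCK with potential} if there are a connected Galois covering
$\widetilde M\to M$ and a smooth function $\f:\widetilde M\to\R^{>0}$, with
compact level sets, such that $\Omega=\ii\partial\db\f$ is a K\"ahler form
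and each deck transformation multiplies $\f$ by a constant.
\end{definition}

\begin{definition}
A {\bf linear Hopf manifold} is a quotient
$(\C^l\setminus 0)/\langle A\rangle$, where all eigenvalues of
$A\in GL(l,\C)$ have absolute value less than 1.
\end{definition}

Besides interior elliptic estimates and the theorems of Rellich, Montel and
Baire, we use four classical results.

\begin{enumerate}
\item[(A)] {\bf Gauduchon's theorem} (\cite{ga}). For any Hermitian form
$\omega$ on $M$ there is a smooth function $v>0$ on $M$ with
$\partial\db(v\,\omega^{n-1})=0$.

\item[(B)] {\bf The Bochner--Kodaira--Nakano inequality}
(\cite[Chapter VII]{de}). Let $\alpha$ be a smooth compactly supported form
on a K\"ahler $n$-fold $(X,\Omega)$, with values in a Hermitian holomorphic
line bundle with real curvature form $\Theta$. Then
\[
\|\db\alpha\|^2+\|\db^*\alpha\|^2\geq
\int_X\langle[\Theta,\Lambda]\alpha,\alpha\rangle .
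\]
For $(n,1)$-forms, the integrand is at least $c|\alpha|^2$ where
$\Theta\geq c\,\Omega$. For $(0,1)$-forms, it equals $(n-1)|\alpha|^2$ where
$\Theta=-\Omega$.

\item[(C)] {\bf Two facts on analytic germs} (\cite[\S II.8.2, \S II.7]{de}).
Let $\mathbb B\subset\C^N$ be a ball centered at $0$, and $Y$ a closed complex
submanifold of $\mathbb B\setminus 0$ of pure positive dimension. Then
$\overline Y=Y\cup\{0\}$ is analytic in $\mathbb B$ (Remmert--Stein). The
germs at $0$ of bounded holomorphic functions on $Y$ form a finitely
generated $\mathcal O_{\overline Y,0}$-module (finiteness of normalization).

\item[(D)] {\bf Riesz's theorem} (\cite[\S XI.3]{di}). Let $S$ be the sum of a
non-zero scalar and a compact operator on a Banach space $B$. Then, for some
$k\geq 1$, one has $B=\ker S^k\oplus\im S^k$ and $\dim\ker S^k<\infty$.
\end{enumerate}


\section{Holomorphic functions on the K\"ahler covering}
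\label{sec_functions}

\subsection{Monodromy and scaling}

From now on $M$ is LCK with potential.

\begin{claim}
The covering in Definition \ref{def_pot} can be replaced by a covering $X$
whose deck group is generated by one element $\gamma$, with
$\f\circ\gamma=q\f$ and $0<q<1$. The sets $\{a\leq\f\leq b\}\subset X$,
$0<a\leq b$, are compact.
\end{claim}

\begin{pf}
Define a character $\chi$ of the deck group by
$\f\circ\sigma=\chi(\sigma)\f$. It is non-trivial, since $M$ carries no
strictly plurisubharmonic function. Choose a compact arc
$J\subset\widetilde M$ on which $\f$ is not constant, and an interior point
$a$ of $\f(J)$. If $\chi(\sigma)$ is close to 1, then $\sigma J$ meets the
compact set $\f^{-1}(a)$, which happens for finitely many $\sigma$. Hence the
image of $\chi$ is discrete, and we take $X=\widetilde M/\ker\chi$. This
manifold is covered by the $\gamma^m$-translates of a compact set, and only
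finitely many of them meet $\{a\leq\f\leq b\}$.
\end{pf}

Put $D_r=\{\f<r\}\subset X$ and $S_r=\{\f=r\}$. The words {\bf near the apex}
mean ``on some $D_r$'', and a limit {\bf at the apex} is a limit as
$\f\to 0$. Norms, integrals and harmonic functions refer to the metric
$\Omega$, and $C$ denotes various constants. Since
$\gamma^*\Omega=q\Omega$, the functions $|d\f|^2/\f$ and $\f\,|\Ric|$ descend
to $M$, and $\gamma$ multiplies volumes by $q^n$. Therefore
\begin{equation}\label{scaling}
|d\f|^2\leq C\f,\qquad |\Ric|\leq C/\f,\qquad \Vol(D_r)\leq Cr^n .
\end{equation}

\subsection{Harmonic functions near the apex}

\begin{proposition}\label{maxpr}
(i) If $f$ is harmonic and square integrable on $D_r$, then
$|f|\leq\max_{S_t}|f|$ on $D_t$ for all $t<r$.

\noindent (ii) A bounded holomorphic function on $D_r$ has a limit at the
apex.
\end{proposition}

\begin{pf}
(i) Apply (A) to the form $\omega=\Omega/\f$, which descends to $M$, and put
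$G=v\f^{1-n}$. As $\Omega$ is closed, (A) says that
$\partial\db G\wedge\Omega^{n-1}=0$. Thus $G$ is harmonic.

On the compact set $\Sigma=\{q\leq\f\leq1\}$, harmonic functions $u$ on $D_2$
satisfy the interior estimate $\sup_\Sigma|u|^2\leq C\int_{D_2}|u|^2$. For
$u=f\circ\gamma^m$ and $m\to\infty$ this gives
\[
\sup_{\gamma^m\Sigma}|f|^2\leq Cq^{-mn}\int_{D_{2q^m}}|f|^2=o(q^{-mn}).
\]
So $f=o(\f^{-n/2})$ at the apex. Since $n/2\leq n-1$, we get $f=o(G)$. For
each $\e>0$ the subharmonic function $|f|-\e G$ is therefore negative near
the apex. By the maximum principle on $\{\delta\leq\f\leq t\}$, with $\delta$
small, it is at most $\max_{S_t}|f|$ on $D_t$. Now let $\e\to0$.

(ii) By \eqref{scaling}, part (i) applies to such a function $f$. Hence
$\max_{S_t}|f|$ decreases to some $\mu$ as $t\to 0$. By Montel's theorem, a
subsequence of $f\circ\gamma^m$ converges on compact subsets of $X$ to a
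holomorphic function $c$, and $\max_{S_t}|c|=\mu$ for every $t$. Thus $|c|$
attains its maximum, and $c$ is constant. Along the subsequence we have
$\max_{S_{q^m}}|f-c|\to 0$, and (i), applied to $f-c$, shows that $f\to c$ at
the apex.
\end{pf}

\subsection{An $L^2$-estimate and separation of points}

Fix a smooth real function $\psi$ on $X$ with $\psi=0$ on $D_1$ and $\psi=\f$
outside $D_2$. Let $(\cdot,\cdot)$ and $\|\cdot\|$ be the $L^2$ product and
norm with the weight $e^{-\psi}$, and let $\vartheta$ be the corresponding
formal adjoint of $\db$. The operator $\Box=\vartheta\db$ on functions is
elliptic and formally self-adjoint. On $D_1$ it is one half of the usual
Laplacian, because $\Omega$ is K\"ahler.

\begin{proposition}\label{apriori}
There is a constant $C$ such that $\|\db u\|\leq C\|\Box u\|$ for all
$u\in C_c^\infty(X)$.
\end{proposition}

\begin{pf}
For a smooth compactly supported $(0,1)$-form $\alpha$, write
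$Q(\alpha)=\|\db\alpha\|^2+\|\vartheta\alpha\|^2$. We first show that, for
$\delta$ small,
\begin{equation}\label{ends}
\|\alpha\|^2\leq 3Q(\alpha)\qquad\text{if}\quad
\supp\alpha\subset\{\f>1/\delta\}\sqcup D_\delta .
\end{equation}
The two pieces can be treated separately. On $\{\f>1/\delta\}$, view $\alpha$
as an $(n,1)$-form with values in the anticanonical bundle. With the weight
$e^{-\f}$, this bundle has curvature $\Omega+\Ric\geq\frac12\Omega$ by
\eqref{scaling}, and (B) applies. On $D_\delta$, apply (B) to the trivial
bundle with the weight $e^{\f}$, whose curvature is $-\Omega$. The adjoint of
$\db$ for this weight differs from $\vartheta$ by a contraction of pointwise
norm $|\db\f|\leq C\sqrt\delta$. Hence
\[
\|\alpha\|^2\leq(n-1)\int|\alpha|^2e^\f
\leq e^\delta\bigl(2Q(\alpha)+C\delta\|\alpha\|^2\bigr),
\]
and \eqref{ends} follows.

Take $\eta\in C_c^\infty(X)$ equal to 1 near
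$\{\delta\leq\f\leq1/\delta\}$, and put $K=\supp\eta$. Applying \eqref{ends} to
$(1-\eta)\alpha$, we obtain, for every compactly supported $\alpha$,
\begin{equation}\label{fredholm}
\|\alpha\|^2\leq C\Bigl(Q(\alpha)+\int_K|\alpha|^2\Bigr).
\end{equation}
If the proposition fails, there are $u_j\in C_c^\infty(X)$ such that
$\alpha_j=\db u_j$ has norm 1 and $Q(\alpha_j)=\|\Box u_j\|^2\to0$. By
ellipticity of $\db+\vartheta$ and Rellich's theorem, a subsequence of
$\alpha_j$ converges in $L^2(K)$. By \eqref{fredholm}, applied to
$\alpha_j-\alpha_k$, it converges in the norm $\|\cdot\|$ to a form $\alpha$
of norm 1. But $(\alpha,\alpha_k)=\lim_j(\Box u_j,u_k)=0$ for each $k$, so
$\alpha=0$, a contradiction.
\end{pf}

Let $\cA$ be the Fr\'echet space of holomorphic functions on $X$ which are
bounded on every $D_r$, with the seminorms $\sup_{D_r}|f|$. It is preserved
by $\gamma^{\pm1}$.

\begin{proposition}\label{approx}
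For each $g\in C_c^\infty(X)$ there is $f\in\cA$ with
$\|g-f\|\leq C\|\db g\|$, where $C$ does not depend on $g$.
\end{proposition}

\begin{pf}
Let $f$ be the projection of $g$ to the orthogonal complement of
$\Box C_c^\infty(X)$ in the weighted $L^2$ space. By elliptic regularity, $f$
is smooth and $\Box f=0$. For $u\in C_c^\infty(X)$, Proposition \ref{apriori}
gives
\[
|(g-f,\Box u)|=|(g,\Box u)|=|(\db g,\db u)|\leq C\|\db g\|\,\|\Box u\| .
\]
Since $g-f$ lies in the closure of $\Box C_c^\infty(X)$, we get
$\|g-f\|\leq C\|\db g\|$.

On $D_1$ the function $f$ is harmonic and square integrable. By Proposition
\ref{maxpr} it is bounded near the apex, hence on every $D_r$. It remains to
see that $\db f=0$. For real $\eta\in C_c^\infty(X)$ we have
\[
0=(\Box f,\eta^2f)=\|\eta\,\db f\|^2+2(\eta\,\db f,f\,\db\eta),
\]
so $\|\eta\,\db f\|\leq2\|f\,\db\eta\|$. Take
$\eta=\beta(\e\f)-\beta(\f/\e)$, where $\beta$ is smooth, $\beta=1$ on
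$[0,1]$ and $\beta=0$ on $[2,\infty)$. By \eqref{scaling},
$|\db\eta|^2\leq C/\e$ on $D_{2\e}$, and $|\db\eta|^2\leq C\e$ elsewhere.
Therefore
\[
\|f\,\db\eta\|^2\leq C\e^{n-1}\sup_{D_{2\e}}|f|^2+C\e\|f\|^2
\longrightarrow0\quad\text{as }\e\to0 .
\]
As $\eta=1$ on $\{2\e\leq\f\leq1/\e\}$, we conclude that $\db f=0$.
\end{pf}

\begin{theorem}\label{separation}
Functions in $\cA$ have arbitrary 1-jets at any two distinct points
$x,y\in X$.
\end{theorem}

\begin{pf}
Let $U$ be the union of two small disjoint coordinate balls around $x$ and
$y$. The second order Taylor expansions of $\f$ give a holomorphic function
$h$ on $U$ such that $\rho=\f-2\operatorname{Re}h$ vanishes at $x,y$ and is
positive elsewhere in $U$. Take $\eta\in C_c^\infty(U)$ equal to 1 near $x$
and $y$, and put $K=\supp\eta$. Choose $c>0$ with $\rho\geq2c$ on
$\supp d\eta$, and a neighbourhood $U'$ of $\{x,y\}$ on which $\eta=1$ and
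$\rho\leq c$.

Let $s=q^{-m}$, with $m$ so large that $\psi=\f$ on $\gamma^{-m}K$. Given a
holomorphic function $a$ on $U$, put $g=\eta ae^{sh}$. Apply Proposition
\ref{approx} to $g\circ\gamma^m$ and pull the result back by $\gamma^{-m}$,
which multiplies $\f$ and $\Omega$ by $s$. We obtain $f_s\in\cA$ with
\[
\int_K|g-f_s|^2e^{-s\f}\leq\frac Cs\int_K|\db g|^2e^{-s\f}
=\frac Cs\int_K|a\,\db\eta|^2e^{-s\rho}=O(e^{-2cs}).
\]
The left hand side is at least $e^{-cs}\int_{U'}|a-f_se^{-sh}|^2$. Thus the
holomorphic functions $f_se^{-sh}$ converge to $a$ in $L^2(U')$, and their
1-jets at $x,y$ converge to those of $a$.

Let $a$ run through $2n+2$ functions whose jets form a basis of the space of
1-jets at $\{x,y\}$. For $m$ large, the jets of the corresponding functions
$f_se^{-sh}$ still form a basis. Multiplication by $e^{sh}$ is invertible on
jets, so the jets of the functions $f_s$ form a basis too.
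\end{pf}


\section{Linearization of the monodromy}
\label{sec_linear}

\subsection{The ring of germs at the apex}

Let $R$ be the ring of germs at the apex of bounded holomorphic functions,
that is, the direct limit, as $r\to0$, of the rings of such functions on
$D_r$. Let $\m\subset R$ be the ideal of germs with limit 0.

\begin{proposition}\label{ring}
For some $r$ there is an injective holomorphic immersion
$F=(F_1,\dots,F_N):D_r\to\C^N\setminus0$, bounded and with limit 0 at the
apex, such that every element of $R$ is a convergent power series in
$F_1,\dots,F_N$.
\end{proposition}

\begin{pf}
Let $W$ be the disjoint union of the manifold of pairs of distinct points of
$X$ and the manifold of non-zero vectors in $T^{1,0}X$. Each $f\in\cA$ defines
a holomorphic function $\hat f$ on $W$ by $\hat f(x,y)=f(x)-f(y)$ and
$\hat f(\xi)=df(\xi)$. By Theorem \ref{separation}, the continuous functional
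$f\mapsto\hat f(w)$ is non-zero for every $w\in W$. Given a non-empty
analytic set $Z\subset W$, pick a point on each of its (at most countably
many) irreducible components. By Baire's theorem, some $\hat f$ vanishes at
none of these points, so that $\dim(Z\cap\{\hat f=0\})<\dim Z$. Starting from
$Z=W$, we reach the empty set in at most $2n+1$ steps. This gives an
injective immersion $F:X\to\C^N$ with components in $\cA$.

Subtracting a constant, we may assume that $F\to0$ at the apex (Proposition
\ref{maxpr}). Since $F$ has at most one zero, it has none on $\{\f\leq r\}$
for small $r$. Let $\mathbb B$ be the open ball of radius $\min_{S_r}|F|$
centered at $0$, and $U=D_r\cap F^{-1}(\mathbb B)$. The map
$F:U\to\mathbb B\setminus0$ is proper. Indeed, the preimage of a compact set
$K$ is the closed set $\{\f\leq r\}\cap F^{-1}(K)$, on which $\f$ is bounded
away from 0. So $F$ identifies $U$ with a closed submanifold
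$Y\subset\mathbb B\setminus0$.

The set $U$ contains some $D_t$, and on $U$ we have $F\to0$ if and only if
$\f\to0$. Hence $R$ is the ring of germs at $0$ of bounded holomorphic
functions on $Y$. By (C), it is a finitely generated module over the ring of
convergent power series in $F$. Subtract from its generators their limits at
the apex, append them to $F$, and decrease $r$.
\end{pf}

The limit at the apex of a power series in $F$ is its constant term. Hence
$\m$ consists of the series in $F$ of order $\geq1$, and $\m^2$ consists of
the series of order $\geq2$. In particular, the vector space $\m/\m^2$ is
spanned by $F_1,\dots,F_N$.

\subsection{Equivariant embedding into a vector space}

\begin{theorem}\label{main}
Let $M$ be a compact LCK manifold with potential, $\dim_\C M\geq2$. Then $M$
is biholomorphic to a submanifold of a linear Hopf manifold.
\end{theorem}

\begin{pf}
Take $r$ and $F$ from Proposition \ref{ring}. Let $B$ be the Banach space of
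bounded holomorphic functions on $D_r$ with limit 0 at the apex, and put
$Tf=f\circ\gamma$. By Proposition \ref{maxpr},
$\sup_{D_r}|Tf|\leq\max_{S_{qr}}|f|$. As $S_{qr}$ is compact in $D_r$,
Montel's theorem shows that $T$ is a compact operator on $B$.

The same formula defines an automorphism $T$ of $R$ preserving $\m$. Let $p$
be its characteristic polynomial on the finite-dimensional space $\m/\m^2$.
Then $p(0)\neq0$, so (D) applies to $p(T)$ and gives
\[
B=V\oplus\im p(T)^k,\qquad V=\ker p(T)^k,\qquad\dim V<\infty .
\]
The map $B\to\m/\m^2$ is surjective, since $F_i\in B$, and it kills
$\im p(T)^k$ by the Cayley--Hamilton theorem. Therefore $V$ maps onto
$\m/\m^2$.

A basis of $V$ defines a map $P:D_r\to\C^l$. The operator $T$ preserves $V$,
and is invertible on $V$ because $p(0)\neq0$. Thus
\begin{equation}\label{equiv}
P\circ\gamma=AP\qquad\text{for some }A\in GL(l,\C).
\end{equation}
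The formula $P=A^{-m}P\circ\gamma^m$ extends $P$ holomorphically to $X$, and
\eqref{equiv} still holds. The vectors $P(x)$ span $\C^l$, and
$A^mP(x)=P(\gamma^mx)\to0$. Hence $A^m\to0$, and
$H=(\C^l\setminus0)/\langle A\rangle$ is a linear Hopf manifold.

Since $V$ maps onto $\m/\m^2$, near the apex we can write $F=LP+\Phi(F)$,
where $L:\C^l\to\C^N$ is linear and $\Phi:(\C^N,0)\to(\C^N,0)$ is a
holomorphic germ of order $\geq2$. In other words,
\[
LP=(\mathrm{Id}-\Phi)\circ F .
\]
By the inverse function theorem, $\mathrm{Id}-\Phi$ is a local biholomorphism
fixing $0$. So, near the apex, $P$ is an injective immersion without zeros,
as $F$ is. By \eqref{equiv} the same is true on all of $X$, because a power
of $\gamma$ moves any two given points into any given $D_t$.

It follows that $P$ descends to an immersion $M\to H$. It is injective, since
$P(x)=A^mP(y)$ implies $x=\gamma^my$. As $M$ is compact, it is an embedding.
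\end{pf}

\begin{remark}
The one-point filling of \cite[Theorem 3.1]{ov1} follows, now for all
$n\geq2$. Indeed, $P(X)$ is the preimage of $M\subset H$ in $\C^l\setminus0$,
hence a closed submanifold. By (C), $P(X)\cup\{0\}$ is a closed analytic
subset of $\C^l$. It is therefore a Stein variety, smooth away from $0$.
\end{remark}

We end with the origins of the ideas used above. Proposition \ref{maxpr}\,(i)
is modelled on the classical fact that a point of $\R^k$, $k\geq4$, is
removable for square integrable harmonic functions. The normal family
argument in Proposition \ref{maxpr}\,(ii) is taken from \cite{ov1}, where it
is applied on the filled space. The proof of Theorem \ref{separation} is the
usual peak function construction (cf.\ \cite{ho}, \cite{ti}), with the large
parameter supplied by the monodromy.

That a closed range property leads to an embedding is known from the work of
Kohn on CR manifolds (\cite{ko}). For concave ends, Brumberg and Leiterer
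(\cite{bl}) assume that $H^1(X,\mathcal O)$ is Hausdorff, deduce the separation
of points, and then choose an injective immersion generically, as one does for
Stein manifolds. Marinescu and Dinh (\cite{md}) use $L^2$ methods to fill, in
dimension 2 as well, the ends on which a strictly plurisubharmonic function
tends to $-\infty$. Neither hypothesis is evident for an LCK covering; in
particular, $\log\f$ need not be plurisubharmonic. Propositions
\ref{maxpr}\,(i), \ref{apriori} and \ref{approx} take their place, and are the
new part of the proof.

The Remmert--Stein theorem is applied to coverings of submanifolds of Hopf
manifolds in \cite{ov4}. The idea of applying Riesz's theorem to a polynomial
in $\gamma^*$ is due to Ornea and Verbitsky (\cite[\S4.2]{ov2}). We need it
only modulo $\m^2$, so no density theorem for $\gamma^*$-finite functions is
required. The embedding of the quotient by a contraction of a given complex
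space goes back to Kato (\cite{ka}).


\end{document}
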